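# Universal metrics of constant curvature by adding developing maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pohl and Roth proved that a simply connected plane domain that carries conformal metrics of constant curvature $c$ carries one whose orbit under the automorphism group is dense among them. We give a short proof. Its main step, the same for every sign of $c$, is that the sum of two suitably normalised developing maps on a strip, translated far apart, is again a developing map. The proof also shows that the iterates of a single automorphism suffice.

## 1. Introduction

For a domain $\Omega\subseteq\mathbb C$ and $c\in\mathbb R$, let $\Lambda_c(\Omega)$ be the set of positive $C^2$ functions $\lambda$ on $\Omega$ with $-\Delta\log\lambda=c\lambda^2$. These are the densities of conformal metrics of curvature $c$. We give $\Lambda_c(\Omega)$ the topology of locally uniform convergence and write $\phi^*\lambda=(\lambda\circ\phi)\,|\phi'|$.

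**Theorem 1** (Pohl–Roth [PR, Theorem 1.6]). *Let $\Omega\subseteq\mathbb C$ be a simply connected domain and let $c\in\mathbb R$, with $\Omega\ne\mathbb C$ if $c<0$. Then there is $\Lambda\in\Lambda_c(\Omega)$ such that $\{\phi^*\Lambda:\phi\in\operatorname{Aut}(\Omega)\}$ is dense in $\Lambda_c(\Omega)$.*

### Previous work

The only earlier proof I know is that of [PR]; the subject is also treated in Pohl's thesis [P]. That proof first constructs universal locally univalent functions, by a different method for each sign of $c$.

- For $c=0$ it uses a Runge theorem for locally univalent functions, proved by correcting periods and applying a lemma of Gunning and Narasimhan. As noted in [PR], harmonic approximation can be used instead.
- For $c>0$ it uses a meromorphic Runge theorem. This is proved by connecting a compact set while avoiding critical points, approximating the Schwarzian derivative, and controlling the solutions of the associated differential equations.
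- For $c<0$ it starts from Heins's universal bounded function [H], uniformizes the complement of its critical set, and applies Hejhal's convergence theorem for universal covering maps [He].

For $c\ge0$, [PR, Theorem 2.17] also gives universality along run-away, eventually injective sequences of locally univalent self-maps. For $c<0$ only the full automorphism group is treated, and other families are left as [PR, Problem 2.18].

In related work, Forstnerič [F] proved an h-principle for immersions of open Riemann surfaces into the sphere. Kusakabe [K] constructed universal holomorphic maps from bounded convex domains into arbitrary connected complex manifolds, with no immersion requirement.

### What is new

We replace the three constructions by one formula,
$$h_t(z)=f(z)+g(z-t).$$
Such sums are a standard device for hypercyclic operators on *linear* spaces; see [S, Chapter 7]. The new observation (Lemma 3) is that the sum can be made to respect both nonlinear constraints on a developing map: it has no critical points, and for $c<0$ it takes values in the disc.

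The proof uses Liouville's classical representation of constant-curvature metrics, as [PR] does, and otherwise only textbook analysis. It needs no previously constructed universal function, no covering maps and no Schwarzian equation. For $\Omega\ne\mathbb C$ it needs no approximation theorem. For $\Omega=\mathbb C$ it needs only polynomial approximation on a rectangle. The other theorems of [PR] are not used.

We obtain a stronger statement. Let
$$S=\{z:|\operatorname{Im}z|<\pi/4\},$$
which $\tanh$ maps conformally onto the unit disc $\mathbb D$. Put $T_t(z)=z+t$ for real $t$.

**Theorem 2.** *Let $\Omega=S$ and $c\in\mathbb R$, or let $\Omega=\mathbb C$ and $c\ge0$.*

1. *If $U,V\subseteq\Lambda_c(\Omega)$ are nonempty and open, then for every sufficiently large $t$ there is $\nu\in U$ with $T_t^*\nu\in V$.*
2. *The metrics $\Lambda$ for which $\{T_n^*\Lambda:n\in\mathbb N\}$ is dense form a dense $G_\delta$ subset of the nonempty space $\Lambda_c(\Omega)$.*

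Theorem 1 follows because it is conformally invariant and, by the Riemann mapping theorem, every simply connected $\Omega\ne\mathbb C$ is conformally equivalent to $S$.

Sections 2–5 prove Theorem 2. Section 6 is a by-product concerning [PR, Problem 2.18].

## 2. Standard facts

Multiplying densities by a constant, we may assume $c\in\{-1,0,1\}$. Let $X$ be $\mathbb D$, $\mathbb C$ or $\widehat{\mathbb C}$ respectively, with the complete metric of curvature $c$ given by
$$\sigma(w)\,|dw|=\frac{2\,|dw|}{1+c|w|^2}.$$
An *immersion* is a locally injective holomorphic map into $X$. Thus its derivative has no zeros, and its poles, which can occur only if $c=1$, are simple.

**(A) Liouville's theorem** [L]. If $\Omega$ is simply connected, then $\Lambda_c(\Omega)$ consists exactly of the densities $f^*\sigma$ with $f:\Omega\to X$ an immersion. One calls $f$ a developing map of $f^*\sigma$.

**(B) Normalisation.** The maps $w\mapsto e^{i\theta}(w-a)/(1+c\bar aw)$, for finite $a\in X$, are isometries of $X$. So is $w\mapsto1/w$ if $c=1$. Hence, given an immersion $f$ and a point $z_0$, we can arrange $f(z_0)=0$ and $f'(z_0)>0$ without changing $f^*\sigma$.

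**(C) Continuity.** If holomorphic maps $f_n\to f$ locally uniformly as maps into $X$, then $f_n^*\sigma\to f^*\sigma$ locally uniformly. This follows from Cauchy's estimates, applied to $1/f_n$ near points where $f=\infty$. The hypothesis holds in particular when $f_n-f\to0$ locally uniformly, since the spherical distance from $w$ to $w+\varepsilon$ is at most $2|\varepsilon|$.

## 3. The strip

For $0<r<1$, define the univalent map
$$\tau=\tau_r:S\to\mathbb D,\qquad \tau(z)=r\tanh(rz).$$
Write $z=x+iy$. Then $|\tau|<r$, and $\tau(z)\to\pm r$ as $x\to\pm\infty$, uniformly in $y$. Also $\tau_r\to\tanh$ locally uniformly as $r\to1$.

From $\cosh rz=\cosh rx\cos ry+i\sinh rx\sin ry$ we get, on $S$,
$$|\arg\cosh rz|\le r|y|,\qquad \frac{e^{r|x|}}{2\sqrt2}\le|\cosh rz|\le e^{r|x|}.$$
Since $\tau'(z)=r^2/\cosh^2rz$, it follows that
$$|\arg\tau'(z)|\le \frac{r\pi}2,\qquad r^2e^{-2r|x|}\le|\tau'(z)|\le 8e^{-2r|x|}.\tag{1}$$

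**Lemma 3.** *Let $F,G:\mathbb D\to X$ be immersions with*
$$F(r)=G(-r)=0,\qquad F'(r)>0,\qquad G'(-r)>0.$$
*Put $f=F\circ\tau$ and $g=G\circ\tau$. Then*
$$h_t(z)=f(z)+g(z-t)$$
*is an immersion $S\to X$ for all large $t$. Moreover, $h_t\to f$ and $h_t\circ T_t\to g$ locally uniformly as $t\to\infty$.*

*Proof.* Uniformly in $y$, we have $f(z)\to0$ as $x\to+\infty$ and $g(z)\to0$ as $x\to-\infty$. This gives the two limits.

*The values lie in $X$.* Only $c=-1$ needs an argument. Since $|\tau|<r$, there is $\rho<1$ with $|f|,|g|\le\rho$ on $S$. For large $t$, we have $|f(z)|<1-\rho$ when $x\ge t/2$, and $|g(z-t)|<1-\rho$ when $x\le t/2$. Hence $|h_t|<1$.

*There are no critical points.* The functions $1/F'$ and $1/G'$ are holomorphic on $\mathbb D$, hence bounded on $|w|\le r$. By (1) there is $m>0$ such that, away from poles,
$$|f'(z)|,\ |g'(z)|\ge m e^{-2r|x|}\qquad(z\in S).\tag{2}$$
Near $r$, the function $F'$ is bounded and $|\arg F'|<(1-r)\pi/2$. The same holds for $G'$ near $-r$. By (1) again, there are $R,M>0$ such that
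$$
\begin{aligned}
\operatorname{Re}f'(z)>0\quad\text{and}\quad |f'(z)|&\le Me^{-2r|x|}&&\text{for }x\ge R,\\
\operatorname{Re}g'(z)>0\quad\text{and}\quad |g'(z)|&\le Me^{-2r|x|}&&\text{for }x\le -R.
\end{aligned}\tag{3}
$$
In particular, $f$ and $g$ have no poles in these respective half-strips.

Take $t>2R$ so large that $Me^{-2r(t-2R)}<m$, and let $z\in S$.

- If $R\le x\le t-R$, both summands are holomorphic at $z$, and $\operatorname{Re}h_t'(z)>0$ by (3).
- If $x\le R$, then $x-t<-R$ and $|x-t|\ge|x|+t-2R$. So $g(\cdot-t)$ is holomorphic at $z$. If $z$ is a pole of $f$, it is therefore a simple pole of $h_t$. Otherwise, (2) and (3) give
$$|g'(z-t)|\le Me^{-2r(t-2R)}e^{-2r|x|}<|f'(z)|,$$
so $h_t'(z)\ne0$.
- If $x\ge t-R$, then $x>R$ and $|x|\ge|x-t|+t-2R$. The preceding argument applies with the two summands interchanged. ∎

**Proof of Theorem 2(1) for $\Omega=S$.** By (A), there are immersions $F,G:\mathbb D\to X$ with $(F\circ\tanh)^*\sigma\in U$ and $(G\circ\tanh)^*\sigma\in V$. By (C), we can fix $r<1$ with
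$$(F\circ\tau_r)^*\sigma\in U,\qquad (G\circ\tau_r)^*\sigma\in V.$$
Use (B) to normalise $F$ at $r$ and $G$ at $-r$, which leaves these two metrics unchanged. By Lemma 3 and (C), the metric $\nu=h_t^*\sigma$ satisfies $\nu\in U$ and $T_t^*\nu\in V$ for all large $t$. ∎

By rescaling $z$, the same conclusion holds on every strip $aS$ with $a>0$.

## 4. The plane

In this section $c\ge0$. We pass from wide strips to the plane with the following lemma. It is a special case of [PR, Theorem 2.1], and we prove it directly by preserving the principal parts of the derivative (compare [F]).

**Lemma 4.** *Let $Q$ be a bounded open rectangle, and let $f$ be an immersion of a neighbourhood of $\overline Q$ into $X$. Then there are immersions $f_n:\mathbb C\to X$ with $f_n-f\to0$ locally uniformly on $Q$.*

*Proof.* Let $q(z)=\prod(z-a_j)$, where the $a_j$ are the finitely many poles of $f$ in $Q$; put $q=1$ if there are none. Then $q^2f'$ is holomorphic and zero-free on $Q$, so $q^2f'=e^u$ with $u$ holomorphic. Choose a polynomial $p$ with the same value and first derivative as $u$ at each $a_j$. Then $u=p+q^2v$ with $v$ holomorphic on $Q$.

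By the classical Runge theorem, there are polynomials $v_n\to v$ locally uniformly on $Q$. The function
$$\omega_n=\frac{e^{p+q^2v_n}}{q^2}$$
is meromorphic and zero-free on $\mathbb C$, and its only poles are double poles at the $a_j$. Since $(e^\zeta-1)/\zeta$ is entire, the difference
$$\omega_n-f'=e^u\,\frac{e^{q^2(v_n-v)}-1}{q^2}$$
is holomorphic on $Q$ and tends to $0$ locally uniformly there.

Thus all residues of $\omega_n$ vanish, as those of $f'$ do, and $\omega_n$ has a meromorphic primitive $f_n$ on $\mathbb C$. This primitive has only simple poles and a zero-free derivative, and it is entire if $c=0$. So it is an immersion into $X$. Choose the constant of integration so that $f_n-f$ vanishes at a fixed point of $Q$. Then $f_n-f\to0$ locally uniformly on $Q$. ∎

**Proof of Theorem 2(1) for $\Omega=\mathbb C$.** Pick $\lambda\in U$ and $\mu\in V$. There are a compact set $K$ and $\varepsilon>0$ such that it suffices to find $\nu\in\Lambda_c(\mathbb C)$ with
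$$\max_K|\nu-\lambda|<\varepsilon,\qquad \max_K|T_t^*\nu-\mu|<\varepsilon.\tag{4}$$
Choose a strip $aS\supset K$. By Section 3, for every large $t$ there is an immersion $f:aS\to X$ such that $f^*\sigma$ satisfies (4). Apply Lemma 4 on a rectangle $Q\supset K\cup(K+t)$ with $\overline Q\subset aS$. By (C), $\nu=f_n^*\sigma\in\Lambda_c(\mathbb C)$ satisfies (4) for large $n$. ∎

## 5. Conclusion of the proof

Part (2) of Theorem 2 follows from part (1) by Birkhoff's transitivity argument (see [GE]), which we include. The space $\Lambda_c(\Omega)$ is nonempty: it contains $\tanh^*\sigma$ if $\Omega=S$, and $\sigma$ if $\Omega=\mathbb C$.

We first check that Baire's theorem applies. Suppose that $f_n:\Omega\to X$ are immersions and that $f_n^*\sigma\to\lambda$ locally uniformly, with $\lambda>0$. By (B), assume $f_n(0)=0$. The densities $f_n^*\sigma$ are locally uniformly bounded, so the $f_n$ are equicontinuous and pointwise bounded for the distance on $X$. Closed balls in $X$ are compact. By Arzelà–Ascoli, a subsequence therefore converges to a holomorphic map $f:\Omega\to X$. By (C), $f^*\sigma=\lambda>0$, so $f$ is an immersion and $\lambda\in\Lambda_c(\Omega)$.

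Hence $\lambda\mapsto\log\lambda$ is a homeomorphism of $\Lambda_c(\Omega)$ onto a closed subset of the separable Fréchet space $C(\Omega,\mathbb R)$.

Let $(V_j)$ be a countable base of nonempty open sets of $\Lambda_c(\Omega)$. Each set
$$W_j=\{\nu:T_n^*\nu\in V_j\text{ for some }n\in\mathbb N\}$$
is open, and it is dense by part (1). By Baire's theorem, $\bigcap_jW_j$ is a dense $G_\delta$ set. Its elements are exactly the metrics $\Lambda$ for which $\{T_n^*\Lambda:n\in\mathbb N\}$ is dense. This proves Theorem 2, and with it Theorem 1. ∎

## 6. A by-product in negative curvature

Problem 2.18 of [PR] asks, for $c<0$, which families $\Phi$ of locally univalent self-maps admit a *$\Phi$-universal* metric, meaning one whose pullbacks by $\Phi$ are dense. We may take $c=-1$ and $\Omega=\mathbb D$.

The hyperbolic metric $\sigma$ can be $\Phi$-universal merely because $\Phi$ is large. By (A) and (B), this happens for the family of all immersions fixing $0$. Apart from this exception, the answer is a condition on hyperbolic derivatives, analogous to the one found for bounded holomorphic functions by Bayart, Gorkin, Grivaux and Mortini [BGGM].

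**Corollary 5.** *Let $\Phi$ be a family of immersions $\mathbb D\to\mathbb D$. There is a $\Phi$-universal metric in $\Lambda_{-1}(\mathbb D)$ other than $\sigma$ if and only if there are $\phi_n\in\Phi$ with*
$$|\phi_n(0)|\to1,\qquad \frac{|\phi_n'(0)|}{1-|\phi_n(0)|^2}\to1.\tag{5}$$
*In that case the $\Phi$-universal metrics form a dense $G_\delta$ set. In particular, this holds for every sequence of automorphisms with $|\phi_n(0)|\to1$.*

*Proof.* Suppose $\Lambda\ne\sigma$ is $\Phi$-universal. By (A) and the Schwarz–Pick lemma, $\Lambda<\sigma$ everywhere. Choose $\phi_n\in\Phi$ with $\phi_n^*\Lambda\to\sigma$. Evaluating at $0$ gives
$$\frac{\Lambda(\phi_n(0))}{\sigma(\phi_n(0))}\cdot\frac{|\phi_n'(0)|}{1-|\phi_n(0)|^2}\to1.$$
Both factors are at most $1$, so both tend to $1$. Since $\Lambda/\sigma$ is bounded away from $1$ on compact sets, (5) follows.

Conversely, assume (5). Let $A_t=\tanh\circ\, T_t\circ\tanh^{-1}\in\operatorname{Aut}(\mathbb D)$, and define $t_n\to\infty$ by $\tanh t_n=|\phi_n(0)|$. Write
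$$\phi_n=k_n\circ A_{t_n}\circ\psi_n,$$
where $k_n$ is a rotation and $\psi_n:\mathbb D\to\mathbb D$ fixes $0$. By (5), $|\psi_n'(0)|\to1$. By Montel's theorem and the Schwarz lemma, we may pass to a subsequence along which $k_n\to k$ and $\psi_n\to\psi$, where $k$ and $\psi$ are rotations.

Given $\lambda,\mu\in\Lambda_{-1}(\mathbb D)$, Theorem 2(1), applied to shrinking neighbourhoods, gives metrics $\nu_n\to k^*\lambda$ with $A_{t_n}^*\nu_n\to(\psi^{-1})^*\mu$. Then $\lambda_n=(k_n^{-1})^*\nu_n$ satisfies
$$\lambda_n\to\lambda,\qquad \phi_n^*\lambda_n=\psi_n^*A_{t_n}^*\nu_n\to\mu.$$
The Baire argument of Section 5 now shows that the $\Phi$-universal metrics form a dense $G_\delta$ set. This set meets the nonempty open set $\Lambda_{-1}(\mathbb D)\setminus\{\sigma\}$. ∎
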